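\documentclass[12pt]{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathcal B}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\dimP}{\dim_{\mathrm P}}
\newcommand{\dimB}{\overline{\dim}_{\mathrm B}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{la}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]

\title[On the packing dimension of the escaping set]
{On the packing dimension of the escaping set of meromorphic
functions with poles of arbitrary multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a transcendental meromorphic function which has a bounded
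set of finite singular values and does not have $\infty$ as an
asymptotic value. Bergweiler and Kotus showed that if $f$ has finite
order $\rho$ and its poles have multiplicity at most $M$, then the
escaping set $I(f)$ has Hausdorff dimension at most $2M\rho/(2+M\rho)$.
We prove this bound for the packing dimension, and we remove the
assumption that the multiplicities are bounded: given arbitrary
majorants for the number of poles and for their multiplicities, we
determine the largest possible Hausdorff and packing dimension of
$I(f)$. For example, if $T(r,f)=O((\log r)^\alpha)$ with
$2\leq\alpha\leq3$, then the best bound is $\alpha-1$.

For bounded multiplicities we also find the exact packing dimension of
$I(f)$. It is determined by the position of the poles and by $M$, and it
may equal $2M\rho/(2+M\rho)$ while the Hausdorff dimension is zero.
\end{abstract}

\maketitle

\section{Introduction and main results}

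Let $f$ be a transcendental meromorphic function in the plane, with
iterates $f^n$. Among the points at which all iterates are defined we
consider the escaping set
\[
I(f)=\{z\in\C: f^n(z)\to\infty\}
\]
and, for $R>0$, the larger set
\[
I_R(f)=\{z\in\C:\liminf_{n\to\infty}|f^n(z)|\geq R\}.
\]
By results of Eremenko~\cite{Ere} and Dom\'inguez~\cite{Dom}, the set
$I(f)$ is non-empty and its boundary is the Julia set. We write
$\sing(f^{-1})$ for the set of finite critical and asymptotic values of
$f$. If this set is bounded, then $f$ belongs to the Eremenko--Lyubich
class $\B$; see~\cite{EL,RS}. We use the standard notation $n(r,f)$,
$N(r,f)$ and $T(r,f)$ of Nevanlinna theory~\cite{GO,Hay}. The Hausdorff,
packing and upper box dimension are denoted by $\dimH$, $\dimP$ and
$\dimB$. Recall that $\dimH X\leq\dimP X$ for every set $X$.

Bara\'nski~\cite{Bar} and Schubert~\cite{Sch} proved that
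$\dimH I_R(f)=2$ for entire functions of finite order in $\B$, and
Rippon and Stallard~\cite{RS2} proved that the Julia set of every
transcendental entire function in $\B$ has packing dimension $2$.
In the presence of poles the dimension can be smaller. Suppose that
$f\in\B$ has finite order $\rho$, that $\infty$ is not an asymptotic
value and that all but finitely many poles have multiplicity at most
$M$. Extending a result of Kotus and Urba\'nski~\cite{KU} on elliptic
functions, Bergweiler and Kotus~\cite[Theorem~1.1]{BK} showed that
\begin{equation}\label{BK}
\dimH I(f)\leq\lim_{R\to\infty}\dimH I_R(f)\leq\frac{2M\rho}{2+M\rho}.
\end{equation}
They also showed that equality can hold. Bergweiler and Cui~\cite{BC}
obtained equality for functions with three singular values; see
also~\cite{AC}. Mayer and Urba\'nski~\cite{MU} identified $\dimH I(f)$
with the critical exponent of a series involving the poles and their
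leading coefficients; see Lemma~\ref{mu} below. All these results on
functions with poles concern the Hausdorff dimension, and they require
bounded multiplicities.

In this paper we extend~\eqref{BK} to the packing dimension and to
arbitrary multiplicities, and we do so with the best possible bound.
Let $M,\nu\colon[1,\infty)\to\N$ be non-decreasing functions, with $\nu$
unbounded. We put
\[
\mu(r)=\min\{M(r),\nu(r),\log r\}
\]
and
\begin{equation}\label{theta}
\Theta(M,\nu)=\limsup_{r\to\infty}
\frac{\log\nu(r)}
{\log\max\bigl\{\mu(r),\sqrt{\nu(r)}\bigr\}+(\log r)/\mu(r)}.
\end{equation}
Note that $0\leq\Theta(M,\nu)\leq2$.

\begin{thm}\label{thm1}
Let $f\in\B$ be a transcendental meromorphic function for which $\infty$
is not an asymptotic value. Suppose that $n(r,f)\leq\nu(r)$ for large
$r$ and that, with finitely many exceptions, each pole $a$ has
multiplicity at most $M(|a|)$. Then
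\[
\dimP I(f)\leq\lim_{R\to\infty}\dimP I_R(f)\leq\Theta(M,\nu).
\]
\end{thm}

Since $\mu\leq M$, we have
\[
\Theta(M,\nu)\leq\frac{2\kappa}{2+\kappa}
\quad\text{if}\quad
\kappa=\limsup_{r\to\infty}\frac{M(r)\log\nu(r)}{\log r}<\infty .
\]
Taking $M$ constant and $\nu(r)=\max\{1,n(r,f)\}$, we conclude that
under the hypotheses of~\eqref{BK} we even have
\begin{equation}\label{BKP}
\dimP I(f)\leq\lim_{R\to\infty}\dimP I_R(f)\leq\frac{2M\rho}{2+M\rho}.
\end{equation}

Theorem~\ref{thm1} is sharp for every choice of $M$ and $\nu$, already
for the Hausdorff dimension. No regularity of $M$ or $\nu$ is needed.

\begin{thm}\label{thm2}
Let $M$ and $\nu$ be as above. Then there is a function $f$ satisfying
the hypotheses of Theorem~\ref{thm1} such that
$T(r,f)\leq\nu(2r)\log(2r)+O(1)$ and
\[
\dimH I(f)=\dimP I(f)=\Theta(M,\nu).
\]
\end{thm}

In particular, if $M(r)$ tends to $\infty$, however slowly, then there
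is such a function of order zero with $\dimH I(f)=2$; see
section~\ref{sharp}. On the other hand, for sufficiently slow growth no
hypothesis on the multiplicities or on the asymptotic values is
required.

\begin{thm}\label{thm3}
Let $f\in\B$ be a transcendental meromorphic function.
\begin{enumerate}
\item[(a)] If $T(r,f)=o\bigl((\log r)^2/\log\log r\bigr)$, then
$\dimP I(f)=0$.
\item[(b)] If $T(r,f)=O((\log r)^\alpha)$ with $2\leq\alpha\leq3$, then
$\dimP I(f)\leq\alpha-1$.
\end{enumerate}
If $o$ is replaced by $O$ in \textup{(a)}, then $\dimH I(f)$ can take
every value in $(0,1)$. In \textup{(b)} we can have
$\dimH I(f)=\alpha-1$, for each $\alpha\in[2,3]$.
\end{thm}

For bounded multiplicities we can determine the packing dimension
exactly. In contrast to the formula of Mayer and Urba\'nski, the answer
does not involve the leading coefficients at the poles. The order may be
infinite.

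\begin{thm}\label{thm4}
Let $f\in\B$ be a transcendental meromorphic function for which $\infty$
is not an asymptotic value. Suppose that the multiplicities of the poles
are bounded, and let $M$ be the largest multiplicity that occurs
infinitely often. Then
\[
\dimP I(f)=\lim_{R\to\infty}\dimP I_R(f)
=\dimB\{\zeta\in\C\setminus\{0\}:\zeta^{-M}\text{ is a pole of }f\}.
\]
\end{thm}

Our last result says that~\eqref{BKP} is the only restriction on the
pair of dimensions. In particular, \eqref{BKP} cannot be recovered from
the value of $\dimH I(f)$.

\begin{thm}\label{thm5}
Let $0<\rho<\infty$, $M\in\N$ and
$0\leq d_1\leq d_2\leq2M\rho/(2+M\rho)$. Then there is a meromorphic
function $f\in\B$ of order $\rho$, with all poles of multiplicity $M$
and without the asymptotic value $\infty$, such that $\dimH I(f)=d_1$
and $\dimP I(f)=d_2$.
\end{thm}

The hypothesis $f\in\B$ cannot be omitted, as an example at the end of
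section~\ref{sharp} shows. We do not know whether Theorem~\ref{thm2}
holds in full generality for functions with finitely many singular
values.

Several ideas are taken from earlier work. The combination of an area
estimate with H\"older's inequality comes from~\cite[Lemma~3.1]{BK}, and
our examples are modelled on the series in~\cite[Theorem~1.4]{BK}.
Integrals of a power of the distance to a set, or equivalently Whitney
sums, are a standard tool for the box dimension; see~\cite{Bis}.
The substitution $z=\zeta^{-M}$ and the use of non-autonomous systems of
inverse branches are due to Mayer and Urba\'nski~\cite{MU}, who build
on~\cite{RU}. Theorem~\ref{thm4} is analogous to results of Mauldin and
Urba\'nski~\cite{MaU} and of Jordan and Rams~\cite{JR} on infinite
iterated function systems. The main new ingredient is the
weight~\eqref{weight}, which controls the passage of an orbit between
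poles of different size and multiplicity.

\section{Notations and preliminary lemmas}\label{prelim}

We write $D(a,r)$ for the open disc with centre $a$ and radius $r$, and
we put $\D=D(0,1)$ and $\C^*=\C\setminus\{0\}$. On $\C^*$ we use the
metric and the area element
\[
d(z,w)=\min\{1,|\Log(z/w)|\},\qquad dA(z)=\frac{dx\,dy}{|z|^2},
\]
where $\Log$ is the principal branch and $z=x+iy$. Locally, $d$ is
bi-Lipschitz equivalent to the Euclidean metric. The Euclidean distance
is denoted by $\dist$. The letter $C$ stands for positive constants
which may change from line to line, and $a\asymp b$ means that $a/b$ is
bounded above and below by positive constants.

The packing dimension of $X$ is the infimum of $\sup_i\dimB X_i$ over
all countable covers of $X$ by bounded sets $X_i$. It is stable under
countable unions and bi-Lipschitz maps. Thus it is not increased by
taking the preimage under a non-constant meromorphic function. Parts (a)
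and (b) of the next lemma follow from the description of $\dimB$ by the
area of neighbourhoods, and (c) follows from Baire's theorem;
see~\cite[Chapter~3]{Fal}.

\begin{la}\label{box}
Let $X\subset\C$ be bounded and non-empty, and let $0<t<2$.
\begin{enumerate}
\item[(a)] If the $\eps$-neighbourhood of $X$ has area $O(\eps^{2-t})$
as $\eps\to0$, then $\dimB X\leq t$.
\item[(b)] If $\dimB X<t$, then $\dist(\cdot,X)^{t-2}$ is locally
integrable.
\item[(c)] If $X$ is compact and $\dimB(X\cap V)\geq t$ for each open
set $V$ meeting $X$, then $\dimP X\geq t$.
\end{enumerate}
\end{la}

We also need the classical estimates of Koebe and Bieberbach.

\begin{la}\label{koebe}
Let $g$ be univalent in $D(a,r)$. Then
\[
g(D(a,r))\supset D\bigl(g(a),\tfrac14|g'(a)|r\bigr),\qquad
|g''(a)|\leq\frac4r|g'(a)|,
\]
and $|g(z)-g(a)|\leq\theta(1-\theta)^{-2}|g'(a)|r$ if
$|z-a|\leq\theta r$ and $0<\theta<1$.
\end{la}

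The next lemma combines Iversen's theorem with a result of Rippon and
Stallard~\cite[Lemma~2.1]{RS}; see~\cite[Lemmas~2.2 and~2.3]{BK}.

\begin{la}\label{rs}
Let $f$ be transcendental and meromorphic. Suppose that
$\sing(f^{-1})\subset\D$ and that $\infty$ is not an asymptotic value.
Then $f$ has infinitely many poles, and each component of
$\{z:1<|f(z)|\leq\infty\}$ is bounded, simply connected and contains
exactly one pole.
\end{la}

For the rest of this section let $f$ be as in Lemma~\ref{rs}. If one of
the components contains $0$, we discard it. Let $U_1,U_2,\dots$ be the
remaining ones, let $a_j$ be the pole in $U_j$ and let $m_j$ be its
multiplicity. We may assume that $|a_j|\leq|a_{j+1}|$. Since $f$ is a
covering of degree $m_j$ from $U_j\setminus\{a_j\}$ onto
$\{w:|w|>1\}$, there is a conformal map $\psi_j\colon\D\to U_j$ with
\[
f(\psi_j(\zeta))=\zeta^{-m_j}.
\]
We put
\[
V_j=\psi_j\bigl(D(0,e^{-1/m_j})\bigr)=\{z\in U_j:|f(z)|>e\},\qquad
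\beta_j=\min\bigl\{1,\sqrt{A(V_j)}\bigr\}
\]
and
\[
\lambda(z)=\left|\frac{f(z)}{zf'(z)}\right|.
\]
Thus the Jacobian of $f$ with respect to $dA$ is $\lambda^{-2}$.
For $m\geq1$ and $y>0$ let
\[
s(m,y)=m\sinh\frac ym .
\]
The functions $(\sinh v)/v$ and $v\coth v$ increase for $v>0$. Hence
both $s(m,y)$ and
\begin{equation}\label{ds}
\frac{\partial}{\partial y}\log s(m,y)=\frac1m\coth\frac ym
\geq\max\left\{\frac1m,\frac1y\right\}
\end{equation}
are decreasing functions of $m$. Also, $s(m,y)\geq y$.

The point of the following lemma is that its constants do not depend on
the multiplicities. Part (b) refines an estimate of Eremenko and
Lyubich~\cite{EL}.

\begin{la}\label{local}
\textup{(a)} If $z\in V_j$, then
$\bigl|\log|z/a_j|\bigr|\leq2\log(3m_j)$.

Suppose now that $z\in U_j\setminus\{a_j\}$ and $y=\log|f(z)|\geq8$.
Then the following hold.
\begin{enumerate}
\item[(b)] $\lambda(z)\leq4\beta_j/s(m_j,y)\leq1/2$.
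\item[(c)] $d(f(z),f(z'))\leq4d(z,z')/\lambda(z)$ whenever
$z',f(z')\in\C^*$.
\item[(d)] There is $z'\in U_j$ with $f(z')=|f(z)|$ and
$d(z,z')\leq C_0\lambda(z)$, where $C_0=\pi e^{4\pi/3}$.
\end{enumerate}
\end{la}

\begin{proof}
Put $m=m_j$ and $g=\psi_j'/\psi_j$. As $\psi_j$ omits $0$, the
one-quarter theorem, applied after an automorphism of $\D$, gives
\begin{equation}\label{g4}
(1-|\zeta|^2)|g(\zeta)|\leq4\quad\text{for }\zeta\in\D.
\end{equation}
Integrating along a radius, we find for $z\in V_j$ that
$\bigl|\log|z/a_j|\bigr|\leq2\log\coth(1/(2m))$. Since
$\coth v\leq1+1/v$, this proves (a).

Now let $z=\psi_j(\zeta)$ with $|\zeta|=e^{-y/m}$. The integral of
$|g|^2$ over $D(0,e^{-1/m})$ equals $A(V_j)$, and the distance from
$\zeta$ to the boundary of this disc is
\[
e^{-1/m}-e^{-y/m}\geq\frac{1-e^{-y/(2m)}}{e}\geq\frac{1-|\zeta|^2}{4e}.
\]
The mean value inequality gives
$(1-|\zeta|^2)|g(\zeta)|\leq4e\sqrt{A(V_j)/\pi}$. Together
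with~\eqref{g4} this shows that $(1-|\zeta|^2)|g(\zeta)|\leq8\beta_j$.
Since $\lambda(z)=|\zeta g(\zeta)|/m$, we obtain (b).

The function $G(u)=\log\psi_j(e^{-u/m})$ is holomorphic for $\re u>0$
and satisfies $f(e^{G(u)})=e^u$. Hence it is univalent in every disc of
radius $3$ in this half-plane. Choose $u_0$ with $e^{G(u_0)}=z$. Then
$\re u_0=y$ and $|G'(u_0)|=\lambda(z)$.

Part (c) is trivial if $d(z,z')\geq\lambda(z)/4$. Otherwise let
$4d(z,z')/\lambda(z)<r\leq1$. By the one-quarter theorem there is
$u\in D(u_0,r)$ with $e^{G(u)}=z'$. Thus $d(f(z),f(z'))<r$, and (c)
follows.

To prove (d), choose $u_1$ with $\re u_1=y$, $|u_1-u_0|\leq\pi$ and
$e^{u_1}=|f(z)|$. On the line $\re u=y$ we have $|G''/G'|\leq4/3$ by
Lemma~\ref{koebe}. Thus $|G(u_1)-G(u_0)|\leq C_0\lambda(z)$, and we take
$z'=e^{G(u_1)}$.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{upper}

Replace $f(z)$ by $f(R_0z)/R_0$ for a large $R_0$, and replace $M(r)$
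and $\nu(r)$ by $M(R_0r)$ and $\nu(R_0r)$. This does not change $\Theta$
or the dimensions in question. So we may assume that
$\sing(f^{-1})\subset\D$ and use the notation of section~\ref{prelim}.

Let $R\geq e^8$ be so large that the discarded component, if there is
one, lies in $D(0,R)$. Put
\[
\Omega=\{z\in\C:|z|>R\},\qquad
E=\Bigl\{z\in\bigcup\nolimits_jU_j:f(z)=R\Bigr\}.
\]
We begin with a criterion which involves only the first iterate of $f$.

\begin{la}\label{criterion}
Let $0<t<2$. Suppose that there is a positive continuous function
$\omega$ on $\overline\Omega$ such that
\begin{equation}\label{cond1}
\sum_{z\in\Omega,\ f(z)=w}\lambda(z)^t\omega(z)\leq\frac1{32}\,\omega(w)
\quad\text{for }w\in\Omega
\end{equation}
and
\begin{equation}\label{cond2}
J=\iint_\Omega d(z,E)^{t-2}\omega(z)\,dA(z)<\infty.
\end{equation}
Then $\dimP I_{3R}(f)\leq t$.
\end{la}

\begin{proof}
Let $K=\{z:eR\leq|f^n(z)|<\infty\text{ for all }n\geq0\}$. Then
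$f(K)\subset K$ and $I_{3R}(f)\subset\bigcup_nf^{-n}(K)$. It thus
suffices to show that bounded subsets of $K$ have upper box dimension at
most $t$. For $0<\eps<1$ put $\delta(z)=\max\{\eps,d(z,K)\}$ and
\[
J_\eps=\iint_\Omega\delta(z)^{t-2}\omega(z)\,dA(z).
\]
Since $d\leq1$, we have $J_\eps\leq\eps^{t-2}J<\infty$.

First let $z\in\Omega$ and $f(z)\in\Omega$. Lemma~\ref{local}(b),(c) and
the invariance of $K$ give $\delta(f(z))\leq4\delta(z)/\lambda(z)$.
Hence
\[
\delta(z)^{t-2}\leq16\lambda(z)^{t-2}\delta(f(z))^{t-2}.
\]
Substituting $w=f(z)$ and using~\eqref{cond1}, we see that these points
contribute at most
\[
16\iint_\Omega\delta(w)^{t-2}
\sum_{z\in\Omega,\ f(z)=w}\lambda(z)^t\omega(z)\,dA(w)\leq\frac12J_\eps
\]
to the integral $J_\eps$.

Next let $z\in\Omega$ and $|f(z)|\leq R$. We claim that
\begin{equation}\label{EK}
d(z,E)\leq(1+4C_0)\,d(z,K).
\end{equation}
This is clear if $d(z,K)=1$. Otherwise let $z'\in K$ with $d(z,z')<1$.
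The arc $\{z\exp(\theta\Log(z'/z)):0\leq\theta\leq1\}$ lies in $\Omega$
and contains a point $v$ with $|f(v)|=R$. Since $|f(z')|\geq eR$, we
have $d(f(v),f(z'))=1$. Lemma~\ref{local}(c) now gives
$\lambda(v)\leq4d(v,z')\leq4d(z,z')$, and Lemma~\ref{local}(d) gives
$d(v,E)\leq4C_0d(z,z')$. As $d(z,v)\leq d(z,z')$, this
proves~\eqref{EK}.

The poles have measure zero, so $J_\eps\leq\frac12J_\eps+CJ$ with $C$
independent of $\eps$. Hence $J_\eps\leq2CJ$. Now $\delta=\eps$ where
$d(z,K)<\eps$, and $\omega$ has a positive lower bound on bounded
subsets of $\Omega$. Thus the $\eps$-neighbourhood of a bounded subset
of $K$ has area $O(\eps^{2-t})$, and Lemma~\ref{box}(a) applies.
\end{proof}

To check~\eqref{cond2} we split $\{z\in\Omega:d(z,E)<1\}$ into disjoint
measurable sets $\Omega_v$, with $v\in E$, such that $d(z,E)=d(z,v)$ for
$z\in\Omega_v$. Each $V_j$ contains exactly $m_j$ of the points $v$.
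Comparison with a disc centred at $v$ shows that
\begin{equation}\label{cell}
\iint_Yd(z,v)^{t-2}\,dA(z)\leq\frac{2\pi}{t}\gamma^t
\quad\text{if }Y\subset\Omega_v\text{ and }A(Y)\leq\pi\gamma^2 .
\end{equation}

We may assume that $\Theta(M,\nu)<2$, and we fix $t$ with
$\Theta(M,\nu)<t<2$. Since $m_j\leq n(|a_j|,f)$, we may replace $M$ by
$\min\{M,\nu\}$. This does not change $\mu$. Thus from now on
$M\leq\nu$ and $\mu(r)=\min\{M(r),\log r\}$. For $|a_j|>1$ we write
$x_j=\log|a_j|$ and $M_j=M(|a_j|)$.

\begin{la}\label{series}
\textup{(a)} We have $M(r)\leq(\log r)^2$ for large $r$. If $t\leq1$,
then $M(r)=o(\log r)$.

\textup{(b)} There is $q\in(1,2)$ with the following property. If
$0\leq\gamma_j\leq1$ and $\sum_{|a_j|\leq r}\gamma_j^2=O(\log r)$, then
\[
\sum_{|a_j|>1}\frac{m_j\gamma_j^t}{s(M_j,x_j/q)^t}<\infty .
\]
\end{la}

\begin{proof}
Choose $\sigma$ and $\tau$ with $\Theta(M,\nu)<\sigma<\tau<t$. We write
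$x=\log r$, omit the argument $r$ and put $S=\mu e^{x/\mu}$. For large
$r$, the definition~\eqref{theta} gives
\begin{equation}\label{nu}
\nu\leq\bigl(\max\{\mu,\sqrt\nu\}\,e^{x/\mu}\bigr)^\sigma .
\end{equation}
If $\nu\leq\mu^2$, then
\begin{equation}\label{case1}
\nu\leq S^\sigma\quad\text{and}\quad M\leq\nu\leq x^2 .
\end{equation}
If $\nu>\mu^2$, then $\nu^{1-\sigma/2}\leq e^{\sigma x/\mu}$. As
$\nu\to\infty$, this excludes $\mu=x$ for large $r$. So in this case
\begin{equation}\label{case2}
\nu^{1-t/2}\leq\mu^{\sigma-t}e^{\sigma x/\mu}
\quad\text{and}\quad M=\mu<x .
\end{equation}
If $t\leq1$, then~\eqref{nu} and $\mu\leq\nu$ give
$e^{\sigma x/\mu}\geq\nu^{1-\sigma}\to\infty$. Hence $\mu=o(x)$ and
$M=\mu$ for large $r$. This proves (a).

Let $Q(r)=\sum_{|a_j|\leq r}m_j\gamma_j^t$. In the first case we have
$Q\leq\nu\leq S^\sigma$ by~\eqref{case1}. In the second case H\"older's
inequality and~\eqref{case2} give
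\[
\begin{aligned}
Q&\leq\Bigl(\sum_{|a_j|\leq r}m_j\Bigr)^{1-t/2}
\Bigl(\sum_{|a_j|\leq r}m_j\gamma_j^2\Bigr)^{t/2}
\leq C\nu^{1-t/2}(\mu x)^{t/2}\\
&\leq CS^\sigma(x/\mu)^{t/2}\leq CS^\sigma(\log S)^{t/2}.
\end{aligned}
\]
Thus $1+Q\leq CS^\tau$ in both cases.

Choose $q\in(1,2)$ such that $p=t/(q\tau)>1$. If $M\leq x$, then
$s(M,x/q)\geq\frac14\mu e^{x/(q\mu)}$, because $\sinh v\geq e^v/4$ for
$v\geq1/2$. If $M>x$, then $S=ex$ and $s(M,x/q)\geq x/2$. Hence
$s(M,x/q)\geq S^{1/q}/6$ in either case. With
$Q_j=\sum_{i\leq j}m_i\gamma_i^t\leq Q(|a_j|)$ we deduce for large $j$
that
\[
\frac{m_j\gamma_j^t}{s(M_j,x_j/q)^t}
\leq C\frac{Q_j-Q_{j-1}}{(1+Q_j)^p}
\leq C\int_{Q_{j-1}}^{Q_j}\frac{du}{(1+u)^p}.
\]
This proves (b).
\end{proof}

With this value of $q$ we define, for $x\geq1$ and $|z|\geq e$,
\begin{equation}\label{weight}
\Phi(x)=\int_1^x\frac1{M(e^{qu})}\coth\frac u{M(e^{qu})}\,du,
\qquad\omega(z)=e^{-t\Phi(\log|z|)} .
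\end{equation}
Let $j$ be large. We have $M(e^{qu})\geq M_j$ for $u\geq x_j/q$ and
$M(e^{qu})\leq M_j$ for $u\leq x_j/q$. By the monotonicity
of~\eqref{ds} in $m$, the function $\Phi(y)-\log s(M_j,y)$ is
non-decreasing for $y\leq x_j/q$ and non-increasing for $y\geq x_j/q$.
So it has its maximum at $y=x_j/q$, which means that
\begin{equation}\label{key}
e^{-\Phi(x_j/q)}\leq e^{-\Phi(y)}\frac{s(M_j,y)}{s(M_j,x_j/q)}
\quad\text{for all }y\geq1 .
\end{equation}
Lemma~\ref{series}(a) gives $m_j\leq x_j^2$ for large $j$. By
Lemma~\ref{local}(a) we thus have, for large $j$,
\begin{equation}\label{level}
x_j/q\leq\log|z|\leq2x_j\quad\text{if }d(z,V_j)<1 .
\end{equation}
Since the $V_j$ are disjoint and $A(\{z:1\leq|z|\leq r^2\})=4\pi\log r$,
it follows that $\sum_{|a_j|\leq r}\beta_j^2=O(\log r)$.

We now verify~\eqref{cond1}. Let $w\in\Omega$ and $y=\log|w|$. Each
$U_j$ is bounded. Hence the preimages of $w$ in $\Omega$ lie in sets
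$V_j$ with $j\geq j(R)$, where $j(R)\to\infty$ as $R\to\infty$. Let $R$
be large and let $z\in V_j$ be such a preimage. By
Lemma~\ref{local}(b), \eqref{level} and~\eqref{key},
\[
\lambda(z)^t\omega(z)
\leq\left(\frac{4\beta_j}{s(M_j,y)}\right)^te^{-t\Phi(x_j/q)}
\leq\frac{4^t\beta_j^t}{s(M_j,x_j/q)^t}\,\omega(w).
\]
The left side of~\eqref{cond1} is therefore at most
\[
16\,\omega(w)\sum_{j\geq j(R)}\frac{m_j\beta_j^t}{s(M_j,x_j/q)^t}.
\]
By Lemma~\ref{series}(b) the last sum tends to $0$ as $R\to\infty$.
We fix $R$ so large that~\eqref{cond1} holds.

It remains to verify~\eqref{cond2}. The points with $d(z,E)=1$
contribute at most $2\pi\int_1^\infty e^{-t\Phi(x)}\,dx$. If $t>1$, this
is finite because $\Phi(x)\geq\log x$ by~\eqref{ds}. If $t\leq1$,
then~\eqref{ds} and Lemma~\ref{series}(a) show that
$\Phi(x)/\log x\to\infty$, so the integral is again finite.

For the other points define $\gamma_j\in[0,1]$ by
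\[
\pi\gamma_j^2=\max_{v\in E\cap V_j}A(\Omega_v).
\]
The sets $\Omega_v$ are disjoint, so~\eqref{level} gives
$\sum_{|a_j|\leq r}\gamma_j^2=O(\log r)$. Let $j$ be large and
$v\in E\cap V_j$. Using~\eqref{level}, and~\eqref{key} with $y=1$, we
find that $\omega\leq2^ts(M_j,x_j/q)^{-t}$ on $\Omega_v$. Hence,
by~\eqref{cell},
\[
\sum_{v\in E\cap V_j}\iint_{\Omega_v}d(z,E)^{t-2}\omega(z)\,dA(z)
\leq C\frac{m_j\gamma_j^t}{s(M_j,x_j/q)^t}.
\]
The sum over these $j$ converges by Lemma~\ref{series}(b). The finitely
many remaining $j$ contribute a finite amount by~\eqref{cell}.
Thus~\eqref{cond2} holds and $\dimP I_{3R}(f)\leq t$. Since $I_R(f)$
decreases with $R$ and contains $I(f)$, the theorem follows on letting
$t\to\Theta(M,\nu)$.\qed

\section{Construction of the examples}\label{construction}

For $k\in\N$ let $p_k,q_k\in\N$, $0<h_k\leq1$, $\eta_k>0$ and $X_k\geq8$
be given such that
\begin{equation}\label{data}
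X_{k+1}\geq X_k+q_k+3,\qquad p_kh_k^2\leq q_k,\qquad
\eta_k\leq\eps_02^{-k}h_k .
\end{equation}
Here $\eps_0\leq1/6$ is a positive absolute constant to be fixed below.
Put $l_k=3$ if $q_k\leq2$ and $l_k=1$ otherwise, so that
$l_kq_k\geq3$. The sets
\[
W_k=\{e^u:X_k\leq\re u\leq X_k+q_k+2,\ -1\leq\im u\leq2\}
\]
are pairwise disjoint. There are at least $q_k/h_k^2\geq p_k$ points of
the form
\begin{equation}\label{grid}
\exp\bigl(X_k+1+h_k(u+iv)\bigr),\qquad
u,v\in\mathbb Z,\quad0\leq u\leq q_k/h_k,\quad0\leq v\leq1/h_k .
\end{equation}
Let $\Gamma_k$ be a set consisting of $p_k$ of them. For $c\in\Gamma_k$
put $\Delta_c=D(c,h_k|c|/4)$. Since $|\Log w|\leq2|w-1|$ for
$|w-1|\leq1/2$, these discs are pairwise disjoint and lie in $W_k$. We
define
\[
g_k(\zeta)=\frac1{2(\zeta^{l_k}-1)},\qquad
f_c(z)=g_k\left(\frac{z-c}{\eta_kc}\right)^{q_k}
\quad\text{for }c\in\Gamma_k,
\]
and
\begin{equation}\label{deff}
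f(z)=\frac12\sum_{k=1}^\infty\sum_{c\in\Gamma_k}f_c(z).
\end{equation}

\begin{la}\label{example}
If $\eps_0$ is small enough, then $f$ is a transcendental meromorphic
function with the following properties.
\begin{enumerate}
\item[(a)] The poles of $f$ are the points $c(1+\eta_k\xi)$ with
$c\in\Gamma_k$ and $\xi^{l_k}=1$. They have multiplicity $q_k$.
\item[(b)] We have $|f|\leq1/4$ outside the discs $\Delta_c$. Moreover,
$\sing(f^{-1})\subset\D$ and $\infty$ is not an asymptotic value.
\item[(c)] If $z\in W_k$ and $f(z)\in W_k$, then
\[
\frac{\lambda(z)}4\geq\sigma_k:=\frac{\eta_ke^{-X_k/q_k}}{10^4q_k}.
\]
\item[(d)] $N(r,f)\leq T(r,f)\leq N(2r,f)+O(1)$.
\end{enumerate}
\end{la}

\begin{proof}
Put $\eps_k=\eta_k/h_k\leq1/12$. Let $c\in\Gamma_k$ and
$\zeta=(z-c)/(\eta_kc)$. If $z\notin\Delta_c$, then
$|\zeta|\geq1/(4\eps_k)\geq3$ and hence
$|f_c(z)|\leq|\zeta|^{-l_kq_k}$. For fixed $z$, the points
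$c\in\Gamma_k$ with $|z/c-1|\geq1/2$ contribute at most
\[
p_k(2\eta_k)^{l_kq_k}\leq p_kh_k^2(2\eps_k)^{q_k}
\leq q_k(2\eps_k)^{q_k}\leq2\eps_k
\]
to $\sum|f_c(z)|$. If $h_k/4\leq|z/c-1|<1/2$, then
\[
|f_c(z)|\leq|\zeta|^{-3}\leq
\eps_k^3\max\left\{\frac14,\frac{|\Log(z/c)|}{2h_k}\right\}^{-3}.
\]
The numbers $\Log(z/c)/h_k$ have mutual distance at least $1$. So these
terms add up to at most $C\eps_k^3$, with an absolute constant $C$. We
can thus fix $\eps_0$ such that
\[
\sum_{c\in\Gamma_k,\ z\notin\Delta_c}|f_c(z)|\leq2^{-k-1}
\quad\text{for all }z\in\C,\ k\in\N .
\]
It follows that~\eqref{deff} converges locally uniformly, that (a) holds
and that $|f|\leq1/4$ outside the discs. A curve tending to $\infty$
contains points of arbitrarily large modulus outside the discs. Hence
all asymptotic values have modulus at most $1/4$.

In $\Delta_c$ we have $2f(z)=g_k(\zeta)^{q_k}+H(\zeta)$, where $H$ is
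holomorphic with $|H|\leq1/2$ for $|\zeta|<3$. Thus $|H'|\leq1/2$ for
$|\zeta|<2$. Suppose that $1\leq|f(z)|<\infty$, and omit the index $k$.
Then $1<|g|^q\leq3|f|$ and hence $|\zeta^l-1|<1/2$. This implies that
$2\leq2l|\zeta|^{l-1}\leq8$. Since $(g^q)'=-2lq\zeta^{l-1}g^{q+1}$, we
obtain
\[
0<q|g|^{q+1}\leq2\eta|cf'(z)|\leq9q|g|^{q+1}\leq81q|f(z)|^{1+1/q}.
\]
So the finite critical values lie in $\D$, which completes the proof of
(b). As $|z|\leq2|c|$, we also obtain
$\lambda(z)\geq\eta/(81q|f(z)|^{1/q})$. If $f(z)\in W_k$, then
$|f(z)|^{1/q}\leq e^{X/q+3}$, and (c) follows.

By (b), each $U_j$ lies in one of the discs $\Delta_c$, and no component
is discarded. Hence $|a_j|\leq2|z|$ for $z\in U_j$. For $|w|=2$ this
gives $n(r,1/(f-w))\leq n(2r,f)$. Now (d) follows from Cartan's
identity~\cite[Chapter~1]{Hay}, applied to $f/2$.
\end{proof}

\section{Proof of Theorem~\ref{thm2}}\label{sharp}

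We first bound the Hausdorff dimension from below for the
functions~\eqref{deff}. Let $n_k=l_kq_kp_k$ be the number of poles in
$W_k$, counted with multiplicity.

\begin{la}\label{lower}
The function~\eqref{deff} satisfies
\[
\dimH I(f)\geq\liminf_{k\to\infty}\frac{\log n_k}{\log(1/\sigma_k)}.
\]
\end{la}

\begin{proof}
For all $k$ and $k'$ there are exactly $n_k$ branches of $f^{-1}$ on
$W_{k'}$ with values in $W_k$. Their images are compact and pairwise
disjoint. Choose a decreasing sequence $(\delta_k)$ with
$0<\delta_k\leq\sigma_k$ such that, for $k'\in\{k,k+1\}$, these images
have mutual $d$-distance at least $\delta_k$ and $\lambda/4\geq\delta_k$
holds on them. Let $(k(i))_{i\geq0}$ be a sequence with $k(0)=1$ and
$k(i+1)-k(i)\in\{0,1\}$ which tends to $\infty$ so slowly that
\begin{equation}\label{slow}
k(i)\log(1/\delta_{k(i)})=o(i).
\end{equation}
Then
\[
F=\{z:f^i(z)\in W_{k(i)}\text{ for all }i\geq0\}\subset I(f).
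\]
A point $z\in F$ has an itinerary, whose $i$-th entry records which of
the $n_{k(i)}$ branches maps $f^{i+1}(z)$ to $f^i(z)$. By compactness
every itinerary occurs. We equip the space of itineraries with the
product of the uniform probability measures.

Put $L_i=\sigma_{k(i)}$ if $k(i+1)=k(i)$ and $L_i=\delta_{k(i)}$
otherwise, and put $\varrho_n=\delta_{k(n)}L_0\cdots L_{n-1}$. The
sequence $(\varrho_n)$ decreases to $0$. By Lemma~\ref{local}(c) and
Lemma~\ref{example}(c), two points of $F$ whose itineraries differ at
some place $i\leq n$ have $d$-distance at least $\varrho_n$. So if
$\varrho_{n+1}\leq\diam Y<\varrho_n$, with the diameter taken in the
metric $d$, then the itineraries of the points of $Y\cap F$ lie in a
cylinder of measure $\prod_{i=0}^nn_{k(i)}^{-1}$. By~\eqref{slow}, and
since $\sigma_k\leq1/e$,
\[
\log\frac1{\varrho_{n+1}}
\leq\sum_{i=0}^n\log\frac1{\sigma_{k(i)}}+o(n)
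=(1+o(1))\sum_{i=0}^n\log\frac1{\sigma_{k(i)}}.
\]
Let $t>0$ be smaller than the lower limit in the lemma. For large $n$
the measure of the cylinder is then at most
$\varrho_{n+1}^t\leq(\diam Y)^t$. Hence $\sum(\diam Y)^t\geq1$ for every
countable cover of $F$ by sufficiently small discs $Y$. Thus
$\dimH F\geq t$.
\end{proof}

Now let $M$ and $\nu$ be given. Choose $r_k=e^{X_k}\to\infty$ such that
the quotient in~\eqref{theta} tends to $\Theta(M,\nu)$ along $(r_k)$.
Put $\mu_k=\mu(r_k)$, $\nu_k=\nu(r_k)$ and $\nu_0=0$. Passing to a
subsequence, we may assume that
\[
X_1\geq8,\qquad X_{k+1}\geq3X_k,\qquad\nu_k\geq2^{k^2}(\nu_{k-1}+6).
\]
We apply the construction of section~\ref{construction} with
\[
q_k=\min\{\lfloor\mu_k\rfloor,\nu_k-\nu_{k-1}\},\qquad
p_k=\left\lfloor\frac{\nu_k-\nu_{k-1}}{l_kq_k}\right\rfloor,
\]
\[
h_k=\min\bigl\{1,\sqrt{q_k/p_k}\bigr\},\qquad\eta_k=\eps_02^{-k}h_k .
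\]
Then $p_k\geq1$ and $q_k\leq X_k$, and~\eqref{data} holds. Moreover,
$\nu_k/4\leq n_k\leq\nu_k-\nu_{k-1}$. For $r_k\leq r<r_{k+1}$ we thus
have $n(r,f)\leq\nu_k\leq\nu(r)$. A pole $a\in W_k$ has multiplicity
$q_k\leq M(r_k)\leq M(|a|)$. So $f$ satisfies the hypotheses of
Theorem~\ref{thm1}, and the bound for $T(r,f)$ follows from
Lemma~\ref{example}(d).

If $M$ is bounded, then $\mu_k$ is an integer for large $k$. Otherwise
$\mu_k\to\infty$. Since $\nu_k-\nu_{k-1}\sim\nu_k\geq\mu_k$, we have
$q_k\sim\mu_k$ in both cases. Also
$q_k/h_k=\max\{q_k,\sqrt{q_kp_k}\}$ and $q_kp_k\asymp\nu_k$. Therefore
\[
\log\frac1{\sigma_k}=\log\max\{\mu_k,\sqrt{\nu_k}\}
+(1+o(1))\frac{\log r_k}{\mu_k}+O(k).
\]
As $k=o(\log\nu_k)$ and $\log n_k\sim\log\nu_k$, Lemma~\ref{lower} gives
$\dimH I(f)\geq\Theta(M,\nu)$. Theorem~\ref{thm1} gives
$\dimP I(f)\leq\Theta(M,\nu)$.\qed

\medskip

We add the two examples announced in the introduction. First, let $M$ be
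unbounded. Put $\nu(r)=1$ for $r\leq e$ and
\[
\nu(r)=\left\lceil\exp\int_e^r
\frac{du}{u\sqrt{\min\{M(u),\log u\}}}\right\rceil\quad\text{for }r>e.
\]
Then $\log\nu(r)=o(\log r)$, while
$\log\nu(r)\geq(\log r-1)/\sqrt{\min\{M(r),\log r\}}$. It follows that
$\mu(r)=\min\{M(r),\log r\}$ for large $r$ and that $\Theta(M,\nu)=2$.
So Theorem~\ref{thm2} yields a function of order zero with
$\dimH I(f)=2$.

Second, consider
\[
f(z)=\sum_{k=6}^\infty\frac{2^{k+1}}{1-4^{-k}(z-2^k)^k}.
\]
The $k$-th term has modulus at most $2^{2-k}$ outside $D(2^k,16)$, and
it differs from $2^{k+1}$ by at most $2^{2-k}$ in $D(2^k,1)$. Thus $f$
is uniformly bounded on the circles $|z|=3\cdot2^k$, $k\geq6$. Its poles
are simple and $n(r,f)=O((\log r)^2)$. Hence $f$ has order zero and
$\infty$ is not an asymptotic value. But $f$ maps $D(2^k,1)$ into
$D(2^{k+1},1)$, so $I(f)$ contains a disc. Therefore
Theorem~\ref{thm1} fails without the hypothesis $f\in\B$.

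\section{Proof of Theorem~\ref{thm3}}

We first recall why $\infty$ is not an asymptotic value. If it were,
then $f\in\B$ would have a logarithmic singularity over $\infty$. For
large $R$ there would thus be a univalent function $\psi$ in the right
half-plane with $f(\psi(u))=Re^u$. Lemma~\ref{koebe}, transferred to the
half-plane, gives $|\psi(1+2\pi ik)|=O(k^4)$ as $k\to\infty$. These
points are distinct zeros of $f-eR$. Hence $f$ would have order at least
$1/4$, contrary to the hypothesis.

Next,
\[
n(r,f)\log r\leq N(r^2,f)\leq T(r^2,f)\quad\text{for }r\geq1 .
\]
If $n(r,f)\leq\nu(r)$ for large $r$, then Theorem~\ref{thm1} applies
with $M=\nu$.

In case (a) we may take $\nu(r)=\lceil c\log r/\log\log r\rceil$ for
large $r$, with any $c>0$. Then $\mu(r)=\nu(r)$ for large $r$ and
\[
\Theta(\nu,\nu)=\frac1{1+1/c}=\frac c{1+c}.
\]
Letting $c\to0$ we obtain (a). In case (b) we may take
$\nu(r)=\lceil c(\log(er))^{\alpha-1}\rceil$ with some $c\geq1$. Then
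$\mu(r)=\log r$ and
\[
\Theta(\nu,\nu)=\frac{\alpha-1}{\max\{1,(\alpha-1)/2\}}=\alpha-1 .
\]
This proves (b). Theorem~\ref{thm2}, applied to the same functions
$M=\nu$, provides the examples.\qed

\section{Proof of Theorem~\ref{thm4}}

We may again assume that $\sing(f^{-1})\subset\D$, and we use the
notation of sections~\ref{prelim} and~\ref{upper}. Let $P$ be the set of
the poles $a_j$ and let $Z=\{\zeta:\zeta^{-M}\in P\}$. Then $Z$ is
bounded and $0$ is its only accumulation point. It differs from the set
in the theorem by at most finitely many points.

For the upper bound we may assume that $\dimB Z<2$. Let $\dimB Z<t<2$.
We apply Lemma~\ref{criterion} with $\omega(z)=|z|^{-t/M}$.
If $z=\zeta^{-M}$, then
\[
\dist(\zeta,Z)\leq2|\zeta|\,d(z,P).
\]
Indeed, if $d(z,P)=1$, this follows from $0\in\overline Z$. If
$ze^u\in P$ with $|u|<1$, then $\zeta e^{-u/M}\in Z$ and
$|e^{-u/M}-1|\leq2|u|$. The substitution $z=\zeta^{-M}$ and
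Lemma~\ref{box}(b) now give
\begin{equation}\label{intP}
\iint_{|z|>1}d(z,P)^{t-2}\omega(z)\,dA(z)
\leq C\iint_\D|\zeta|^2\dist(\zeta,Z)^{t-2}\,dA(\zeta)<\infty .
\end{equation}

Put $r_j=|\psi_j'(0)/a_j|$, so that $r_j\leq4$ by~\eqref{g4}. Let $j$ be
so large that $m_j\leq M$. Lemma~\ref{koebe}, applied to $\log\psi_j$
with $\theta=e^{-1/M}$, shows that
\begin{equation}\label{Vj}
d(z,a_j)\leq Cr_j\quad\text{and}\quad|z|\asymp|a_j|
\quad\text{for }z\in V_j,
\end{equation}
and that $\beta_j\leq Cr_j$. The mean value inequality gives
$A(V_j)\geq\pi e^{-2}r_j^2$. Hence for large $j$ the set $V_j$
contributes at least a constant times $r_j^t|a_j|^{-t/M}$ to the left
side of~\eqref{intP}. So
\begin{equation}\label{sumr}
\sum_jr_j^t|a_j|^{-t/M}<\infty .
\end{equation}

If $z\in V_j$, $f(z)=w$ and $|w|\geq e^8$, then Lemma~\ref{local}(b)
gives $\lambda(z)\leq Cr_j|w|^{-1/M}$. The left side of~\eqref{cond1} is
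thus at most $C\omega(w)\sum_{j\geq j(R)}r_j^t|a_j|^{-t/M}$, with $C$
independent of $R$. By~\eqref{sumr} we can fix $R$ such
that~\eqref{cond1} holds.

To prove~\eqref{cond2}, let $j$ be large and $v\in E\cap V_j$. If
$z\in\Omega_v$ and $d(z,v)\geq r_j$, then $d(z,P)\leq Cd(z,E)$
by~\eqref{Vj}. The same inequality holds trivially if $d(z,E)=1$. The
integral over all these points is finite by~\eqref{intP}. The part of
$\Omega_v$ where $d(z,v)<r_j$ contributes at most $Cr_j^t|a_j|^{-t/M}$,
by~\eqref{cell} and~\eqref{Vj}. There are at most $M$ points $v$ for
each such $j$, and the finitely many other $j$ are covered
by~\eqref{cell}. So~\eqref{cond2} follows from~\eqref{sumr}. We conclude
that $\lim_{R\to\infty}\dimP I_R(f)\leq\dimB Z$.

For the lower bound let $0<t<\dimB Z$. For $n=0,2,4,\dots$ we construct
finite families $\mathcal D_n$ of disjoint closed discs of radius at
most $1/(n+1)$, such that each $D\in\mathcal D_n$ has the following
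properties:
\begin{enumerate}
\item[(i)] $k+1<|f^k(z)|<\infty$ for $z\in D$ and $0\leq k\leq n$;
\item[(ii)] $f^n$ maps the centre of $D$ to a pole of multiplicity $M$.
\end{enumerate}
Let $\mathcal D_0$ consist of one small disc around a pole of
multiplicity $M$ and modulus greater than $1$. Suppose that
$D\in\mathcal D_n$ has centre $c$. Since the finite critical values lie
in $\D$, (i) implies that $(f^n)'(c)\neq0$. By (ii) there is an open
disc $D'\subset D$ around $c$ in which $f^{n+1}=\phi^{-M}$, where $\phi$
is conformal in a neighbourhood of $\overline{D'}$ and $\phi(c)=0$. We
may assume that $|f^{n+1}|>n+2$ in $D'$.

The set $\phi(D')$ contains all but finitely many points of $Z$. Hence
$D'\cap\phi^{-1}(Z)$ has upper box dimension greater than $t$. For some
$\eps<1/(n+1)$ it therefore contains at least $\eps^{-t}$ points with
mutual distances greater than $\eps$. Each of them is a pole of
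$f^{n+2}$, and $f$ has infinitely many poles of multiplicity $M$. By the
open mapping theorem we can move the points by an arbitrarily small
amount so that $f^{n+2}$ maps them to poles of multiplicity $M$ and
modulus greater than $n+3$. Small discs around the new points lie in
$D'$, have mutual distances greater than $\eps$, and satisfy (i) and
(ii) with $n+2$ in place of $n$. These discs, taken over all
$D\in\mathcal D_n$, form $\mathcal D_{n+2}$.

The set $F=\bigcap_n\bigcup_{D\in\mathcal D_n}D$ is compact and meets
every disc of the construction. By (i) it is contained in $I(f)$. An
open set meeting $F$ contains a disc of $\mathcal D_n$ for all large
even $n$. So for arbitrarily small $\eps$ it contains at least
$\eps^{-t}$ points of $F$ with mutual distances greater than $\eps$.
Lemma~\ref{box}(c) gives $\dimP F\geq t$. Thus
$\dimP I(f)\geq\dimB Z$.\qed

\section{Proof of Theorem~\ref{thm5}}

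We use the following result of Mayer and
Urba\'nski~\cite[Theorem~1.3]{MU}.

\begin{la}\label{mu}
Let $f$ and $M$ be as in Theorem~\ref{thm4}. Let $(a_j)$ be the non-zero
poles of $f$, and define $b_j$ by $f(z)\sim(b_j/(z-a_j))^{m_j}$ as
$z\to a_j$. Then $\dimH I(f)$ is the infimum of all $t>0$ for which
\[
\sum_j\left(\frac{|b_j|}{|a_j|^{1+1/M}}\right)^t<\infty .
\]
\end{la}

Choose numbers $1/2\leq\alpha_k\leq\alpha_k'$ such that
\[
\frac\rho{\alpha_k\rho+1/M}\to d_2\quad\text{and}\quad
\frac\rho{\alpha_k'\rho+1/M}\to d_1 .
\]
This is possible since $0\leq d_1\leq d_2\leq\rho/(\rho/2+1/M)$. We
apply the construction of section~\ref{construction} with $q_k=M$ and
\[
X_k=(M+8)k^2,\quad p_k=\bigl\lceil e^{\rho X_k/2}\bigr\rceil^2,\quad
h_k=p_k^{-\alpha_k},\quad\eta_k=\eps_02^{-k}p_k^{-\alpha_k'}.
\]
Then~\eqref{data} holds. For $\Gamma_k$ we take the points~\eqref{grid}
with $0\leq u,v<\sqrt{p_k}$. All poles have multiplicity $M$. We have
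$n(r,f)=O(r^\rho)$ and $n(e^{X_k+M+2},f)\geq e^{\rho X_k}$, so $f$ has
order $\rho$ by Lemma~\ref{example}(d).

The poles $a_j$ in $W_k$ satisfy $|a_j|\asymp e^{X_k}$ and
$|b_j|\asymp\eta_k|a_j|$. Thus the series in Lemma~\ref{mu} converges if
and only if $\sum_kp_k(\eta_ke^{-X_k/M})^t$ does. Since
$\sum_kp_k^{-\eps}<\infty$ for every $\eps>0$, we obtain
\[
\dimH I(f)=\lim_{k\to\infty}\frac{\log p_k}{\log(e^{X_k/M}/\eta_k)}=d_1 .
\]

Let $Z_k$ be the set of all $\zeta$ such that $\zeta^{-M}$ is a pole in
$W_k$, and let $Z=\bigcup_kZ_k$. Put $s_k=h_ke^{-X_k/M}$, so that
$\log p_k/\log(1/s_k)\to d_2$. The poles $c(1+\eta_k)$, $c\in\Gamma_k$,
give $p_k$ points of $Z_k$ whose mutual distances are at least a
constant times $s_k$. Hence $\dimB Z\geq d_2$.

Conversely, let $d_2<t<2$. The set $Z_k$ has at most $3Mp_k$ points and
lies in $M$ discs of radius $O(\sqrt{p_k}\,s_k)$. The number of discs of
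radius $\eps$ needed to cover it is therefore at most
\[
C\min\{p_k,1+p_k(s_k/\eps)^2\}\leq C\bigl(1+p_k(s_k/\eps)^t\bigr).
\]
All but $O(\log(1/\eps))$ of the sets $Z_k$ lie in $D(0,\eps)$, and
$\sum_kp_ks_k^t<\infty$. So $Z$ can be covered by $O(\eps^{-t})$ discs
of radius $\eps$. It follows that $\dimB Z=d_2$, and Theorem~\ref{thm4}
gives $\dimP I(f)=d_2$.\qed

\end{document}
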